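\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\be}{{\boldsymbol e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\low}{low}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Identity Testing for Sum of Read-Once Oblivious Arithmetic Branching Programs without the Double Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{read-once oblivious arithmetic branching program (ROABP)} reads its variables one at a time, in a fixed order.
Gurjar, Korwar, Saxena and Thierauf gave a whitebox identity test for a sum of $c$ ROABPs in different orders.
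For width $w$, $n$ variables and individual degree $d$, it takes time $w^{O(2^c)}(nd)^{O(c)}$.
They asked whether the dependence on the width can be lowered to $w^{O(c)}$.

We show that it can, at the price of a larger exponent of $nd$.
Our test is deterministic, works over every field, and for constant $c$ takes time $w^{O(c)}(nd)^{O(c^4\log c)}$.
For arbitrary $c$, it takes time $(ndw)^{c^{O(1)}}$.

The test removes one summand at a time, using only linear dependencies that have small rank on short intervals of all the variable orders.
These are dependencies among directional derivatives, at a point and along directions found by local search.
\end{abstract}

\section{Introduction}

Polynomial Identity Testing (PIT) asks whether a given arithmetic computation produces the zero polynomial.
Evaluation at a random point solves the problem, and the challenge is to solve it deterministically.
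A \emph{whitebox} test may inspect the computation, while a \emph{blackbox} test may only evaluate it.

Read-once oblivious arithmetic branching programs are among the few models with efficient tests.
For one ROABP, Raz and Shpilka~\cite{RS05} gave a whitebox test in polynomial time, and blackbox tests in quasi-polynomial time followed~\cite{FS13,FSS14,AGKS15,GG20}.
These results do not cover sums: adding two ROABPs with different variable orders can increase the width exponentially~\cite{KNS20}.

Gurjar, Korwar, Saxena and Thierauf~\cite{GKST17} showed that a sum of constantly many ROABPs nevertheless has a polynomial-time whitebox test.
For $c$ summands of width $w$, in $n$ variables of individual degree $d$, their bound is $w^{O(2^c)}(nd)^{O(c)}$.
Their first open question is whether $w^{O(2^c)}$ can be replaced by $w^{O(c)}$.
Later work gave polynomial-size hitting-sets for sums of constantly many log-variate ROABPs of small width~\cite{BS21,GG20}.
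The double exponential also appears in the recent hitting-sets of Kaplan, Shpilka and Tal~\cite{KST26} for sums of small powers of ROABPs in arbitrary orders.
We know of no earlier test that is polynomial for constant $c$ with an exponent subexponential in $c$.

Our main result is the following (Theorem~\ref{thm:main}).
\begin{quote}
\emph{Whitebox PIT for the sum of $c$ ROABPs is in time $(ndw)^{c^{O(1)}}$. For constant $c$, the exponent of the width is $O(c)$.}
\end{quote}
More precisely, one algorithm satisfies both of the time bounds
\[
2^{c^{O(c)}}\, w^{O(c)}\,(nd)^{O(c^4\log c)}
\qquad\text{and}\qquad
w^{O(c^2\log c)}\,(nd)^{O(c^5\log^2 c)},
\]
where the implied constants are absolute.
The first has the dependence on $w$ asked for in~\cite{GKST17}.
The second contains no double exponential at all.
In both, the exponent of $nd$ is larger than in~\cite{GKST17}, so their bound remains better when $w$ is very small compared to $nd$.

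We keep the outer recursion of~\cite{GKST17}.
It finds a linear dependency of one summand, applies it to the whole sum, and tests the remaining $c-1$ summands.
A dependency has about $w$ terms, so each level squares the width.
Instead of the width, we track the evaluation dimension of \emph{intervals} of the variable orders.
Throughout our recursion, each order consists of $O(c)$ intervals inside which this dimension stays below one fixed bound.

To achieve this, we use dependencies among products of directional derivatives.
When such a product is expanded, each factor acts on a single variable.
We group the terms into a few \emph{pieces}, in each of which the factors are spread evenly along every order.
Then we choose a dependency that holds for every piece separately.
The recursion verifies the pieces one by one, and each piece increases the dimension of a short interval only slightly.
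Once verified, these dependencies replace any derivative of low order by derivatives from a short explicit list.
They also allow us to prove that a nonzero sum has a nonzero derivative of low order at our base point.

Three other known ideas are used.
Low support concentration after a shift is due to Agrawal, Saha and Saxena~\cite{ASS13}.
Our measure of the size of a derivative is an analogue of the cone size used by Forbes, Ghosh and Saxena~\cite{FGS18}.
Increasing ranks by local changes to an evaluation point goes back to Geelen~\cite{Gee99}; see also~\cite{BJP18}.

Section~\ref{sec:whitebox} presents the test.
Section~\ref{sec:search} constructs the base point and the directions.

\section{Preliminaries}

\subsection{Notation}

Let $\F$ be a field and $\x=(x_1,\dots,x_n)$.
We assume $c,n\ge2$, and logarithms are to base~$2$.
By Lemma~\ref{lem:multilinear} below, it suffices to consider multilinear polynomials.

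For $S\subseteq[n]$, let $\x_S$ be the variables indexed by $S$.
For $\eta\in\F^n$, let $\eta|_S$ be $\eta$ with all entries outside $S$ set to zero.
The $i$-th unit vector is $\be_i$.

A \emph{functional on $S$} is a linear map $\lambda$ from the multilinear polynomials in $\x_S$ to $\F$.
It acts on a polynomial $B(\x)$ by treating the other variables as scalars.
We regard $\lambda B$ again as a polynomial in all $n$ variables, although it does not depend on $\x_S$.

Write $\partial_i=\partial/\partial x_i$, $\partial_Z=\prod_{i\in Z}\partial_i$ for $Z\subseteq[n]$, and $\partial_\eta=\sum_i\eta_i\partial_i$ for $\eta\in\F^n$.
An \emph{operator of order $e$} is a product $D=\partial_{\eta_1}\cdots\partial_{\eta_e}$.
The vectors $\eta_1,\dots,\eta_e$ are its \emph{directions}.
Given a base point $\bv\in\F^n$ and a set $S$ that contains the supports of the directions, we denote by $[D]_S$ the functional $p\mapsto(Dp)(\bv_S)$ on $S$.
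For disjoint $S,S'$ we have $[D]_S\otimes[D']_{S'}=[DD']_{S\cup S'}$.

\subsection{Read-once oblivious arithmetic branching programs}

An ROABP of width $w$ in the variable order $\pi$ is a matrix product $C_1C_2\cdots C_n$.
The entries of $C_i$ are polynomials in $x_{\pi(i)}$, each matrix has at most $w$ rows and columns, $C_1$ is a row and $C_n$ is a column.
An \emph{interval} of $\pi$ is a set of indices that are consecutive in this order.

\begin{lemma}\label{lem:multilinear}
PIT for a sum of $c$ ROABPs of width $w$ and individual degree $d$ in $n$ variables reduces in polynomial time to PIT for a sum of $c$ multilinear ROABPs of width $2w$ in $nd$ variables.
\end{lemma}

\begin{proof}
Replace $x_i^k$ by a new variable $y_{i,k}$, for $1\le k\le d$.
This maps distinct monomials to distinct monomials.
A layer becomes $C_{0}+\sum_kC_{k}y_{i,k}$ with constant matrices $C_k$.
It is computed by $d$ layers that carry along the incoming vector and the partial sum.
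\end{proof}

We use the algorithm of Raz and Shpilka in the following form.

\begin{lemma}[\cite{RS05}]\label{lem:RS}
Given a vector of polynomials computed by an ROABP, one can find in polynomial time a set of its coefficient vectors that is a basis for the span of all its coefficient vectors.
In particular, one can compute the linear dependencies among polynomials given by ROABPs in a common order.
\end{lemma}

Shifting variables or substituting constants does not increase the width.
Truncating to degree at most $k$ multiplies it by at most $k+1$.
Applying an operator of order $e$ multiplies it by at most $2^e$.
Indeed, $\partial_{\eta_1}\cdots\partial_{\eta_e}B$ is the coefficient of $z_1\cdots z_e$ in $B(\x+\sum_uz_u\eta_u)$, which can be computed over the $2^e$-dimensional algebra $\F[z_1,\dots,z_e]/(z_1^2,\dots,z_e^2)$.
All these operations preserve the variable order.

\subsection{Evaluation dimension}

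For $I\subseteq[n]$, view $B$ as a polynomial in the variables outside $I$.
Let $U_I(B)$ be the span of its coefficients, which are polynomials in $\x_I$, and put $\rk_I(B)=\dim U_I(B)$.
Thus $\rk_I(B)$ is the least number of products $p(\x_I)\,q(\x_{[n]\setminus I})$ with sum $B$.
A functional $\lambda$ on $I$ satisfies $\lambda B=0$ if and only if it vanishes on $U_I(B)$.

Suppose $B$ has an ROABP of width $w$ and $I$ is an interval of its order.
Write $B=XCY$, where $C$ is the product of the layers in $I$.
Then $U_I(B)$ is spanned by the polynomials $\alpha C\beta$, where $\alpha$ and $\beta$ range over the coefficient vectors of $X$ and $Y$.
Hence
\begin{equation}\label{eq:interval}
\rk_I(B)\le w^2,
\end{equation}
and Lemma~\ref{lem:RS} finds a basis of $U_I(B)$ that consists of coefficients of $B$.

For a functional $\lambda$ on $S$, let $\rk_I(\lambda)$ be the least $r$ such that $\lambda=\sum_{t=1}^r\lambda'_t\otimes\lambda''_t$, with $\lambda'_t$ on $S\cap I$ and $\lambda''_t$ on $S\setminus I$.
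Applying such a sum to a decomposition of $B$ gives
\begin{equation}\label{eq:submult}
\rk_I(\lambda B)\le\rk_I(\lambda)\,\rk_I(B).
\end{equation}

\section{Whitebox Identity Testing}\label{sec:whitebox}

Let $A_1,\dots,A_c$ be multilinear, and given by ROABPs of width $w$ in the orders $\pi_1,\dots,\pi_c$.
We fix the following parameters for the entire recursion.
Let $K$ be the least positive integer such that
\begin{equation}\label{eq:K}
K\ge4c(4\kappa+7),\qquad\text{where }\kappa=\lceil c\log(2K+5)\rceil .
\end{equation}
Then $K=O(c^2\log c)$ and $\kappa=O(c\log c)$.
Put
\[
L=\lceil4\log w+c(K+2)\log(n+1)\rceil,\qquad N=2^L,\qquad M=N^4,\qquad g=2L .
\]

A call of the test receives a set $J\subseteq[c]$ and polynomials $B_j$, $j\in J$, each given by an ROABP in the order $\pi_j$.
It decides whether $B=\sum_{j\in J}B_j$ is zero.
An interval $I$ of $\pi_j$ is called \emph{thin} if $\rk_I(B_j)\le N$.
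Each call chooses its own base point $\bv\in\F^n$ and its own vectors $\xi_{u,a}\in\F^n$, for $u\in[g]$ and $a\in[n]$.

\subsection{Basic operators}

A \emph{frame} marks at most $K+2$ indices in each of the $c$ orders.
The \emph{parts} of an order are its marked singletons and its maximal unmarked intervals.
A \emph{cell} is a nonempty intersection of $c$ parts, one from each order.
There are at most $(n+1)^{c(K+2)}\le N$ frames, and each has at most $(2K+5)^c\le2^\kappa$ cells.
We fix a numbering of the cells of each frame.

A \emph{layout} is a frame together with a sequence $H_1,\dots,H_e$ of its cells, where $e\le g$.
The sequence must be nondecreasing in the numbering, and each part may contain $H_u$ for at most $g/K$ indices $u$.
There are at most $N\Gamma$ layouts, where
\[
\Gamma=\binom{g+2^\kappa}{g}.
\]

\begin{definition}\label{def:config}
A \emph{configuration} consists of an index $j\in J$, a thin interval $P$ of $\pi_j$, a layout $H_1,\dots,H_e$, a set $E\subseteq[e]$, and sets
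\[
S_u\in\{H_u\cap P,\ H_u\cap P^-\}\qquad(u\in E).
\]
Here $P^-$ is $P$ without its last element.
For $\ba\in[n]^E$, define
\[
D_\ba=\prod_{u\in E}\partial_{\xi_{u,a_u}|_{S_u}}
\qquad\text{and}\qquad
\vol(\ba)=\prod_{u\in E}a_u .
\]
The operator $D_\ba$ is \emph{basic} if $\vol(\ba)\le M$.
The tuple $\ba$ is \emph{critical} if $M<\vol(\ba)\le nM$.
\end{definition}

We write $\bb\le\ba$ for the coordinatewise order, so there are exactly $\vol(\ba)$ tuples $\bb\le\ba$.
Deleting factors from a basic operator leaves a basic operator.
Since $\sum_{a\ge1}a^{-2}<2$, the number of $\ba\in[n]^E$ with $\vol(\ba)\le nM$ is at most
\[
\sum_{\ba}\big(nM/\vol(\ba)\big)^2\le(nM)^22^g .
\]
There are at most $cn^2N\Gamma3^g$ configurations.
Thus the total number of basic operators and critical tuples, over all configurations, is $N^{O(1)}\Gamma$.

\subsection{Dependencies that are spread out}

We want to express $D_\ba$, for critical $\ba$, through the operators $D_\bb$ with $\bb\le\ba$ and $\bb\ne\ba$.
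First we split all these operators into pieces.

Give $u\in E$ the \emph{weight} $\omega_u=\log(a_u+1)$.
For critical $\ba$,
\begin{equation}\label{eq:total}
\sum_{u\in E}\omega_u\le g+\log(nM)\le7L .
\end{equation}
The \emph{hull} of a set in an order is the smallest interval that contains it.

\begin{lemma}[Pieces]\label{lem:pieces}
For every configuration and critical $\ba$, one can compute in time $N^{O(1)}$ a family $\Sigma$ of tuples $\sigma=(S^\sigma_u)_{u\in E}$, with $S_u^\sigma\subseteq S_u$, that does not depend on $\bv$ or $\xi$ and has the following properties.
Let $D_\bb^\sigma$ be defined like $D_\bb$, with $S_u^\sigma$ in place of $S_u$.
\begin{enumerate}
\item $|\Sigma|\le N\sqrt{\vol(\ba)}$.
\item $D_\bb=\sum_{\sigma\in\Sigma}D_\bb^\sigma$ on multilinear polynomials, for all $\bb\le\ba$.
\item For every $\sigma\in\Sigma$, every order $\pi_k$ and every $i\in[n]$, the indices $u$ for which the hull of $S_u^\sigma$ in $\pi_k$ contains $i$ have total weight at most $L/(4c)$.
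\end{enumerate}
\end{lemma}

\begin{proof}
Call $u$ \emph{heavy} if $a_u\ge4^\kappa$, and \emph{light} otherwise.
For light $u$ we always take $S_u^\sigma=S_u$.

A \emph{placement} puts each heavy $u$ at some position in $S_u$.
It determines a frame as follows.
Scan an order from left to right, adding up the weights placed at the positions visited.
Whenever the sum exceeds $7L/K$, mark the current position and reset the sum to zero.
By~\eqref{eq:total}, each order receives fewer than $K$ marks.
The \emph{type} of the placement consists of this frame and, for each heavy $u$, the cell $R_u$ in which $u$ is placed.

Any other placement that puts each heavy $u$ in $S_u\cap R_u$ has the same weight in every part, so the scan produces the same marks.
Therefore the placements of one type form the product set $\prod_u(S_u\cap R_u)$.
We associate with the type the tuple $\sigma$ with $S_u^\sigma=S_u\cap R_u$ for heavy $u$.
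These product sets partition the placements, so expanding the heavy directions into unit vectors proves~(2).
We discard the types in which two heavy indices are placed at the same marked position.
Their operators are zero, because $\partial_i^2$ annihilates multilinear polynomials.

There are at most $N$ frames, and at most $2^\kappa\le\sqrt{a_u}$ cells for each heavy $u$.
This proves~(1).
To compute $\Sigma$, enumerate these choices and check whether the weights of the parts obey the scanning rule.

For~(3), fix $\sigma$, $\pi_k$ and $i$.
The heavy indices in question are all placed in the part that contains $i$, in the frame of $\sigma$.
If this part is unmarked, their weight is at most $7L/K$.
If it is marked, there is at most one of them, and its weight is at most $\log(n+1)\le7L/K$.
By the definition of a layout there are at most $g/K$ light indices in question, each of weight at most $2\kappa$.
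The total is at most $(7+4\kappa)L/K\le L/(4c)$, by~\eqref{eq:K}.
\end{proof}

We now state what we need from the base point and the directions.

\begin{definition}\label{def:good}
The pair $(\bv,\xi)$ is \emph{good} if the following conditions hold.
\begin{itemize}
\item[\rm(G1)] For every $u\in[g]$, the vectors $\xi_{u,1},\dots,\xi_{u,n}$ form a basis of $\F^n$.
\item[\rm(G2)] For every configuration, with index $j$ and interval $P$, and every critical $\ba$, there are scalars $(\gamma_\bb)_{\bb\le\ba}$ with $\gamma_\ba\ne0$ such that, for all $\sigma\in\Sigma$, the functional
\begin{equation}\label{eq:dep}
\lambda^\sigma=\sum_{\bb\le\ba}\gamma_\bb\,[D_\bb^\sigma]_P
\end{equation}
satisfies $\lambda^\sigma B_j=0$.
\item[\rm(G3)] Let $I_k$ be an interval of $\pi_k$ for each $k\in J$.
Let $I_j$ be thin, let $T=I_j\setminus\bigcup_{k\ne j}I_k$, and let $D$ be a product of at most $c$ basic operators.
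Then every nonzero polynomial in
\begin{equation}\label{eq:W}
W=\big\{(Dp)|_{\x_{I_j\setminus T}=\bv_{I_j\setminus T}}\ :\ p\in U_{I_j}(B_j)\big\}
\end{equation}
has a partial derivative of order at most $L$ that is nonzero at $\bv_T$.
\end{itemize}
\end{definition}

It is essential in (G2) that the scalars $\gamma_\bb$ are the same for all $\sigma$.
We fix one choice of them for each configuration and critical tuple, and call the functionals~\eqref{eq:dep} the \emph{dependencies of $B_j$}.
The next lemma is proved in Section~\ref{sec:search}.

\begin{lemma}\label{lem:good}
If the ROABPs for the $B_j$ have width $N^{O(c)}$, then a good pair and its dependencies can be computed in time $(N\Gamma)^{O(c)}$.
\end{lemma}

\subsection{The test}

On input $(B_j)_{j\in J}$, we proceed as follows.
\begin{enumerate}
\item If $J=\emptyset$, answer ``zero''.
\item Compute a good pair $(\bv,\xi)$.
\item For every $j\in J$ and every dependency $\lambda$ of $B_j$, call the test on $(\lambda B_k)_{k\in J\setminus\{j\}}$.
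\item Compute $(DB)(\bv)$ for every product $D$ of at most $30c$ basic operators.
\item Answer ``zero'' if all calls in Step~3 answer ``zero'' and all values in Step~4 vanish. Otherwise answer ``nonzero''.
\end{enumerate}
Since $\lambda B_j=0$, a call in Step~3 tests whether $\lambda B=0$.
The initial call is on $(A_j)_{j\in[c]}$.

The following invariant takes the place of a bound on the width.

\begin{lemma}[Few slabs]\label{lem:slabs}
In every call and for every $j\in J$, the order $\pi_j$ can be partitioned into at most $28c$ intervals, called \emph{slabs}, such that every subinterval of a slab is thin.
\end{lemma}

\begin{proof}
We have $B_j=\lambda_t\cdots\lambda_1A_j$, where $\lambda_1,\dots,\lambda_t$ are dependencies from earlier calls and $t\le c$.

Consider one dependency~\eqref{eq:dep} and an interval $I$ of $\pi_j$.
Split each direction into its restrictions to $I$ and to the complement of $I$, and expand.
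In each term, the factor acting on $I$ is determined by specifying, for every $u$ with $S_u^\sigma\cap I\neq\emptyset$, either a value $b_u\in[a_u]$ or that $u$ acts outside $I$.
Hence
\begin{equation}\label{eq:rkdep}
\log\rk_I(\lambda^\sigma)\le\sum_{u\,:\,S_u^\sigma\cap I\ne\emptyset}\omega_u .
\end{equation}

Collect the hulls in $\pi_j$ of the sets $S_u^\sigma$ of all $t$ dependencies, with their weights.
The total weight is at most $7cL$, by~\eqref{eq:total}.
The hulls that contain any one position have weight at most $L/4$, by Lemma~\ref{lem:pieces}.
Form slabs from left to right.
A slab that starts at position $i$ is extended as long as the hulls that start in it strictly after $i$ have weight at most $L/4$.

For each slab but the last, hulls of weight more than $L/4$ start after its first position and no later than the first position of the next slab.
So there are at most $28c$ slabs.
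The hulls that meet one slab have weight at most $L/2$.
By~\eqref{eq:interval}, \eqref{eq:submult} and~\eqref{eq:rkdep}, every subinterval $I$ of a slab satisfies $\rk_I(B_j)\le w^22^{L/2}\le N$.
\end{proof}

\subsection{Correctness}

If $B=0$, all the polynomials tested in Step~3 and all the values in Step~4 are zero.
For the converse, we assume in this subsection that
\begin{equation}\label{eq:verified}
\lambda B=0\quad\text{for every dependency $\lambda$ of every $B_j$,}
\end{equation}
and show that Step~4 detects a nonzero $B$.

Fix a configuration and a critical $\ba$.
Summing~\eqref{eq:verified} over $\sigma\in\Sigma$ gives $\sum_{\bb\le\ba}\gamma_\bb[D_\bb]_PB=0$, by Lemma~\ref{lem:pieces}.
Since $\gamma_\ba\ne0$, induction on the volume yields
\begin{equation}\label{eq:reduce}
[D_\ba]_PB\in\operatorname{span}_\F\big\{[D_\bb]_PB:\vol(\bb)\le M\big\}
\qquad\text{whenever }\vol(\ba)\le nM .
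\end{equation}
All operators in~\eqref{eq:reduce} belong to the same configuration.

\begin{lemma}[Compression]\label{lem:compress}
Assume~\eqref{eq:verified}.
Let $I$ be a subinterval of a slab of $\pi_j$, and let $Z\subseteq I$ with $|Z|\le g$.
Then $[\partial_Z]_IB$ is a linear combination of polynomials $[D]_IB$, where each $D$ is basic and has one direction for each $z\in Z$, supported in $I$.

Moreover, suppose an interval $I_k$ of $\pi_k$ is given for each $k\in J$.
Then we can require, for all $k$, that the direction for $z$ is supported inside $I_k$ if $z\in I_k$, and outside $I_k$ otherwise.
\end{lemma}

\begin{proof}
In each order, mark every $(\lfloor g/K\rfloor+1)$-th element of $Z$.
This uses fewer than $K$ marks.
In $\pi_k$, also mark the two endpoints of $I_k$.
Since $g/K\ge1$, every part of the resulting frame contains at most $g/K$ elements of $Z$.
Every cell lies inside or outside each $I_k$.
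Number the elements of $Z$ as $z_1,\dots,z_e$ so that their cells $H_1,\dots,H_e$ form a layout.

For a prefix $P$ of $I$, let $E=\{u:z_u\in P\}$.
We show by induction on $|P|$ that $[\partial_{Z\cap P}]_PB$ is a linear combination of polynomials $[D_\ba]_PB$ with $\ba\in[n]^E$, $\vol(\ba)\le M$, and $S_u=H_u\cap P$ for all $u\in E$.
The empty prefix is trivial, and the case $P=I$ is the lemma.

Let $i$ be the last element of $P$.
Take the identity for $P^-$, apply $\partial_i$ if $i\in Z$, and set $x_i=v_i$.
The terms now have directions $\xi_{u,a_u}|_{H_u\cap P^-}$.
If $i=z_u$, they have the additional direction $\be_i$ for this $u$.

We replace these directions one at a time, beginning with $\be_i$ if it is present.
The direction for $u$ is supported in $H_u\cap P$.
By (G1), it is a linear combination of the $n$ vectors $\xi_{u,a}|_{H_u\cap P}$.
After this substitution, each term has the form $[D_\ba]_PB$, for a configuration on the thin interval $P$, with $\vol(\ba)\le nM$.
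We use~\eqref{eq:reduce} to return to volume at most $M$, which does not change the sets $S_u$.
Then we proceed to the next direction.
At the end, $S_u=H_u\cap P$ for all $u\in E$.
\end{proof}

Compression applies only to small sets $Z$.
The next lemma shows that this is enough.

\begin{lemma}[Low order]\label{lem:low}
Assume~\eqref{eq:verified} and $B\ne0$.
Let $Z$ be a set of minimum size with $(\partial_ZB)(\bv)\ne0$.
Then for some $j\in J$, the order $\pi_j$ can be partitioned into at most $30c$ intervals, each of which lies in a slab and contains at most $g$ elements of $Z$.
\end{lemma}

\begin{proof}
In each slab of each order $\pi_j$, $j\in J$, divide the elements of $Z$ into consecutive \emph{groups} of exactly $g$ elements, and a remainder of fewer than $g$.
If some order has fewer than $2c$ groups, cut its slabs after each group, and we are done.
So suppose that every order has at least $2c$ groups.
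We will construct a functional that annihilates every $B_j$ but not $B$.

\paragraph*{Choosing intervals with small overlap.}
Choose one group $G_j$ for each $j\in J$ so that $\sum_{j<k}|G_j\cap G_k|$ is minimum.
The groups of $\pi_j$ are disjoint, so comparing $G_j$ with their average gives
\[
\sum_{k\ne j}|G_j\cap G_k|\le\frac{(c-1)g}{2c}<\frac g2 .
\]
Let $I_j$ be the hull of $G_j$ in $\pi_j$, and let $T_j=I_j\setminus\bigcup_{k\ne j}I_k$.
Then $I_j$ lies in a slab and $Z\cap I_j=G_j$.
Consequently $|Z\cap T_j|>g/2=L$.
Say that two indices lie in the same \emph{region} if they belong to exactly the same intervals $I_j$.

\paragraph*{Passing to basic operators.}
We maintain an operator $D$ of order $|Z|$ with $(DB)(\bv)\ne0$.
Each of its directions is supported in one region, and each region has as many directions as elements of $Z$.
Initially $D=\partial_Z$.

For each $j\in J$ in turn, expand the $g$ directions supported in $I_j$ into unit vectors, and keep one term whose value on $B$ at $\bv$ is nonzero.
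Its unit vectors are distinct, because $B$ is multilinear.
Apply Lemma~\ref{lem:compress} to them, with $I=I_j$.
The lemma is an identity of polynomials in the variables outside $I_j$, so we may apply the remaining directions to it and evaluate at $\bv$.
Again keep one nonzero term.
By the second part of the lemma, the invariant is preserved.

At the end, the directions last changed at step $j$ form part of a basic operator, and hence a basic operator.
Let $D_j$ be the product of the factors of $D$ whose directions are supported in $I_j\setminus T_j$.
Then $D_j$ is a product of at most $c$ basic operators.

\paragraph*{Annihilating all summands.}
Write
\[
[D]_{[n]}=\psi\otimes\bigotimes_{j\in J}\phi_j,
\]
where $\phi_j$ is the factor on $T_j$ and $\psi$ is the factor on the remaining indices.
The order of $\phi_j$ is greater than $L$.
Let $W_j$ be the space~\eqref{eq:W} for $I_j$, $T_j$ and $D_j$.
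By (G3), the functionals $[\partial_Y]_{T_j}$ with $Y\subseteq T_j$ and $|Y|\le L$ span the dual of $W_j$.
So some linear combination $\phi_j'$ of them agrees with $\phi_j$ on $W_j$.
Define
\[
\Lambda=\psi\otimes\bigotimes_{j\in J}(\phi_j-\phi'_j).
\]

Fix $j$.
For $k\ne j$, the set $T_k$ is disjoint from $I_j$.
Each direction of $\psi$ is supported inside or outside $I_j$.
Thus $\Lambda$ is the tensor product of $(\phi_j-\phi_j')\otimes[D_j]_{I_j\setminus T_j}$ with a functional on the complement of $I_j$.
The first factor vanishes on $U_{I_j}(B_j)$, so $\Lambda B_j=0$.
It follows that $\Lambda B=0$.

On the other hand, expand the product that defines $\Lambda$.
Every term containing some $\phi'_j$ is a combination of derivatives at $\bv$ of order less than $|Z|$.
It vanishes on $B$, by the minimality of $Z$.
Hence $\Lambda B=(DB)(\bv)\ne0$, a contradiction.
\end{proof}

Now apply Lemma~\ref{lem:compress} to each interval given by Lemma~\ref{lem:low}.
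This expresses the nonzero value $(\partial_ZB)(\bv)$ as a linear combination of values $(DB)(\bv)$, where $D$ is a product of at most $30c$ basic operators.
One of them is nonzero, and Step~4 finds it.
By induction on $|J|$, the test is correct.

\subsection{Running time}

A dependency is a combination of at most $nM$ functionals of order at most $g$.
Applying it multiplies the width by at most $nM2^g\le N^7$.
So all ROABPs in the recursion have width $N^{O(c)}$.
Step~2 takes time $(N\Gamma)^{O(c)}$, by Lemma~\ref{lem:good}.
Step~4 evaluates $(N\Gamma)^{O(c)}$ operators of order at most $30cg$, each in time $N^{O(c)}$.
Step~3 makes $N^{O(1)}\Gamma$ calls, and the depth is at most $c$.
The total number of field operations is therefore $(N\Gamma)^{O(c)}$.

Over $\Q$ we must also bound the size of the numbers.
Multiply every layer of every input program by one common denominator, which only scales the sum.
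Suppose that a call receives programs with integer coefficients of at most $\beta$ bits.
The pair found in Section~\ref{sec:search} has integer entries of $N^{O(1)}$ bits.
The scalars $\gamma_\bb$ solve a linear system with at most $nM$ unknowns, whose entries are integers of $N^{O(1)}\beta$ bits.
By Cramer's rule, they can be taken to be integers of $N^{O(1)}\beta$ bits.
So each level multiplies the bit length by $N^{O(1)}$, and the whole recursion multiplies it by $N^{O(c)}$.
The remaining work is evaluation of ROABPs and linear algebra, which have polynomial bit complexity.

Finally, $N=w^{O(1)}n^{O(c^3\log c)}$, and there are two bounds on $\Gamma$:
\[
\Gamma\le2^{g+2^\kappa}=N^2\,2^{c^{O(c)}}
\qquad\text{and}\qquad
\Gamma\le(2^\kappa+1)^g=N^{O(c\log c)} .
\]
Together with Lemma~\ref{lem:multilinear}, they give our main result.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and $c\ge2$.
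There is a deterministic algorithm that, given $c$ ROABPs of width $w$ and individual degree $d$ in $n$ variables, in arbitrary orders, decides whether their sum is zero in time
\[
\min\Big\{\,2^{c^{O(c)}}\,w^{O(c)}\,(nd)^{O(c^4\log c)},\ \ w^{O(c^2\log c)}\,(nd)^{O(c^5\log^2c)}\Big\},
\]
counting field operations at unit cost.
Over $\Q$ and over finite fields, the bit complexity obeys the same bound, times a fixed polynomial in the bit length of the input.
\end{theorem}

\section{Low Support Concentration by Local Search}\label{sec:search}

It remains to prove Lemma~\ref{lem:good}.
We associate with a pair $(\bv,\xi)$ a list of ranks, and move the pair along lines as long as some rank increases.
We do not claim to reach the maximum of any rank.
It turns out that a local maximum is already good.

\paragraph*{The ranks.}
Compute bases of the spaces $U_I(B_j)$, for all thin intervals $I$ of $\pi_j$.
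They do not depend on $(\bv,\xi)$.
We consider the ranks of the following matrices.
\begin{itemize}
\item[(R1)] For each $u\in[g]$, the matrix with rows $\xi_{u,1},\dots,\xi_{u,n}$.
\item[(R2)] For each configuration and critical $\ba$, let $C$ be the matrix with a row for each $\bb\le\ba$, a column for each pair of a piece $\sigma$ and a basis element $p$ of $U_P(B_j)$, and entries $[D_\bb^\sigma]_P\,p$.
We take $C$ with the row $\ba$ deleted.
\item[(R3)] For each choice of $j$, intervals and $D$ as in (G3), and each $0\le m\le n$, the matrix with a row for each basis element $p$ of $U_{I_j}(B_j)$, a column for each $Y\subseteq T$ with $|Y|\le m$, and entries $(\partial_YDp)(\bv)$.
\end{itemize}
In (R3), the operator $D$ is specified by the configurations and tuples of its factors, and is thus a function of $\xi$.

The number of these matrices is $Q=(N\Gamma)^{O(c)}$.
Each has at most $nM$ rows, and its entries are polynomials of degree at most $n$ in $(\bv,\xi)$.
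At a given pair, each rank can be computed in time $N^{O(c)}$.
For (R3), where there may be exponentially many columns, we use Lemma~\ref{lem:RS}.
Indeed, each row lists the coefficients of $Dp$ after a substitution, a shift and a truncation, and these polynomials have ROABPs of width $N^{O(c)}$ in the order $\pi_j$.

\paragraph*{The search.}
A \emph{neighbor} of $(\bv,\xi)$ is obtained in one of two ways:
\begin{itemize}
\item replace $\bv$ by $\bv+\be_i$, for some $i\in[n]$;
\item choose $E\subseteq[g]$ and $\bb\le\ba$ in $[n]^E$ with $\vol(\ba)\le nM$, and exchange $\xi_{u,a_u}$ with $\xi_{u,b_u}$ for all $u\in E$.
\end{itemize}
There are $N^{O(1)}$ neighbors.
The \emph{generic rank} of a matrix on a line with parameter $t$ is its rank over $\F(t)$.
It is at least the rank at any point of the line.
Call a pair \emph{saturated} if, on the line to each neighbor, all $Q$ generic ranks equal the ranks at the pair itself.

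\begin{lemma}\label{lem:saturated}
A saturated pair that satisfies {\rm(G1)} can be computed in time $(N\Gamma)^{O(c)}$.
\end{lemma}

\begin{proof}
Fix a set $F_0\subseteq\F$ of $Qn^2M+1$ elements that contains $0$ and $1$.
In characteristic zero, take the smallest nonnegative integers.
If $\F$ is too small, we pass to a sufficiently large extension field before the initial call.
Exhaustive search constructs it within the time bound.

On any line, choose for each matrix a nonzero minor whose size is the generic rank.
The product of these minors has degree at most $Qn^2M$ in $t$.
So some $t\in F_0$ attains all generic ranks at once.
We find such a value by maximizing the sum of the ranks over $F_0$.

Start from $\bv=\boldsymbol 0$ and $\xi_{u,a}=\be_a$.
If the pair is not saturated, move in this way along a line on which some rank increases.
Then treat the coordinates of $(\bv,\xi)$ one at a time, and replace each by a value in $F_0$ that attains all generic ranks on the corresponding coordinate line.
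This last step keeps the numbers small.

No rank ever decreases, so (G1) remains true.
Every iteration increases the sum of the ranks, which is at most $QnM$.
\end{proof}

\begin{lemma}\label{lem:G2}
A saturated pair satisfies {\rm(G2)}.
\end{lemma}

\begin{proof}
The matrix $C$ in (R2) has $\vol(\ba)$ rows.
Since $P$ is thin, Lemma~\ref{lem:pieces} shows that it has at most $N^2\sqrt{\vol(\ba)}$ columns.
As $\vol(\ba)>N^4$, some row $\bb$ lies in the span of the other rows.

Consider the neighbor that exchanges $\xi_{u,a_u}$ and $\xi_{u,b_u}$ for all $u\in E$.
The exchange permutes the rows of $C$, and moves the row $\bb$ to position $\ba$.
So at this neighbor, the matrix without the row $\ba$ has the same rank as the whole of $C$ at our pair.
By saturation, the matrix without the row $\ba$ has at least this rank at our pair as well.
Hence the row $\ba$ lies in the span of the other rows, and solving a linear system gives the scalars $\gamma_\bb$.
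\end{proof}

For (G3), we show that local optimality implies low support concentration.

\begin{lemma}\label{lem:conc}
Let $W$ be a space of multilinear polynomials in $\x_T$, of dimension at most $2^L$.
Let $r_m(\bv)$ be the rank of the map that sends $p\in W$ to its partial derivatives of order at most $m$ at $\bv$.
Suppose that for all $m$ and all $i\in T$, the generic rank $r_m(\bv+t\be_i)$ equals $r_m(\bv)$.
Then every nonzero $p\in W$ has a partial derivative of order at most $L$ that is nonzero at $\bv$.
\end{lemma}

\begin{proof}
Shift the variables so that $\bv=\boldsymbol 0$.
For $p\ne0$, let $\low(p)$ be its nonzero homogeneous part of least degree.
We claim that if $p\in W$ and $\partial_i\low(p)\ne0$, then $\partial_i\low(p)=\low(q)$ for some $q\in W$.

Let $m=\deg\low(p)$.
Consider the linear system, for an unknown element $p_t$ of $W\otimes\F[[t]]$, which says that $p_t(\x+t\be_i)$ has no monomial of degree less than $m$ in $\x$.
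At $t=0$ it has the solution $p$.
Its rank at $t=0$ equals its generic rank, so it has a minor of this size that is invertible in $\F[[t]]$.
The equations in this minor imply the others.
Solving them extends $p$ to a solution $p_t=p+tp'+\cdots$ with $p'\in W$.

The coefficient of $t$ in $p_t(\x+t\be_i)$ is $p'+\partial_ip$.
So $-p'$ agrees with $\partial_ip$ in all degrees less than $m$.
Hence $\low(-p')=\partial_i\low(p)$, which proves the claim.

Now let $\prod_{i\in Z}x_i$ be the lexicographically largest monomial of $\low(p)$.
For $Y\subseteq Z$, the largest monomial of $\partial_Y\low(p)$ is $\prod_{i\in Z\setminus Y}x_i$.
So these $2^{|Z|}$ homogeneous polynomials are linearly independent.
By the claim, each is the lowest part of an element of $W$, and these elements are then linearly independent too.
Thus $|Z|\le L$, and $(\partial_Zp)(\boldsymbol 0)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
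Take the pair from Lemma~\ref{lem:saturated}.
It satisfies (G1), and it satisfies (G2) by Lemma~\ref{lem:G2}.
The space $W$ in~\eqref{eq:W} has dimension at most $N=2^L$, and it does not depend on $\bv_T$.
Its ranks $r_m$ are the ranks in (R3).
Saturation on the lines $\bv+t\be_i$, $i\in T$, is therefore the hypothesis of Lemma~\ref{lem:conc}, and (G3) follows.
\end{proof}

\section{Discussion}

The natural target is time $(ndw)^{O(c)}$, and Theorem~\ref{thm:main} falls short of it in two respects.
First, the exponent of $nd$ is polynomial in $c$ rather than linear.
This comes from enumerating the marks of a frame, and from requiring each dependency to hold for all its pieces.
Second, the bound with $w^{O(c)}$ has a factor that depends only on $c$ but is double exponential.
It comes from recording how many directions lie in each cell.
Our bound without this factor has $w^{O(c^2\log c)}$.

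As observed in~\cite{GKST17}, such tests also apply to the XOR of ordered binary decision diagrams (OBDDs).
An OBDD of size $s$ gives a multilinear ROABP of width at most $s$ over $\F_2$.
So Theorem~\ref{thm:main} decides satisfiability of the XOR of $c$ OBDDs, in arbitrary orders, in time $(ns)^{c^{O(1)}}$.

The local search makes essential use of the individual ROABPs, so the test does not give a hitting-set.
It also remains open whether there is a whitebox test that is polynomial in $c$ as well.
Such a test would cover all multilinear depth-$3$ circuits.

\end{document}
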